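\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{example}{EXAMPLE}
\newtheorem*{remark}{REMARK}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bJ}{\overline{J}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Characterization of Sigma Functions and Jacobians\\ by the First Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we characterize the sigma functions of $(n,s)$-curves without reference to curves, periods or theta series.
Let $g=(n-1)(s-1)/2$ and let $f$ be a formal power series in $g$ variables whose first term is the Schur--Weierstrass polynomial $S$ of type $(n,s)$.
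We prove that $f(u+v)f(u-v)$ is never a sum of fewer than $2^g$ products $a(u)b(v)$, and that it is a sum of $2^g$ such products exactly when $f$ is, up to trivial changes, the sigma function of a possibly singular $(n,s)$-curve.
The case $g=1$ is a theorem of Weierstrass and Hurwitz.
As a consequence we solve the Schottky problem for $(n,s)$-curves by a condition at one point: a principally polarized abelian variety of dimension $g$ is the Jacobian of such a curve if and only if its theta function has first term $S$ somewhere.
\end{abstract}

\section{Introduction}

The sigma functions of algebraic curves are meant to carry Weierstrass' theory of elliptic functions over to higher genus.
Most work on them starts from a curve and constructs the function.
In this paper we go in the opposite direction and recover the curve from two properties of the function.

Let $1<n<s$ be coprime integers. An $(n,s)$-curve is given by
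\begin{equation}
y^n=x^s+\sum_{ni+sj<ns}\lambda_{ij}x^iy^j,\label{curve}
\end{equation}
and has arithmetic genus $g=(n-1)(s-1)/2$.
Its sigma function $\sigma(u;\lambda)$ is a power series in $g$ variables $u_j$, indexed by the gaps $j$ at infinity.
We give $u_j$ the weight $j$ and call the part of lowest weight of a series its first term.
The series $f=\sigma$ satisfies the following conditions.
\begin{enumerate}
\item The first term of $f$ is the Schur--Weierstrass polynomial $S$, which depends only on $(n,s)$.
\item There are series $a_i,b_i$ such that $f(u+v)f(u-v)=\sum_{i=1}^{2^g}a_i(u)b_i(v)$.
\end{enumerate}
We prove that every formal power series satisfying 1 and 2 is of the form
\[f(u)=e^{q(u)}\sigma(Tu;\lambda),\]
where $q$ is a polynomial of degree at most two and $T$ is a unipotent triangular matrix (Theorem \ref{main}).
Thus the coefficients of (\ref{curve}) arise as the free constants in the solution of a functional equation.

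Condition 2 holds for the theta function of every principally polarized abelian variety, so by itself it does not single out curves.
It follows that for theta functions condition 1 alone suffices.
A principally polarized abelian variety of dimension $g$ is the Jacobian of an $(n,s)$-curve if and only if its theta function has first term $S$ at some point, in some linear coordinates (Theorem \ref{schottky}).

For $g=1$, condition 2 is the three-term identity of Weierstrass.
In the note \cite{W} where he extended the identity to several variables, he stated that it determines the elliptic sigma function up to constants, and Hurwitz \cite{Hu} proved this (see \cite{Ko} for the history).
Bonk \cite{Bo} solved the equation with two terms in any number of variables.
Barsotti \cite{Ba} used such equations, with an unspecified number of terms, to describe general theta functions algebraically.

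The sigma functions of $(n,s)$-curves and condition 1 are due to Buchstaber, Enolskii and Leykin \cite{BEL} and Nakayashiki \cite{N1,N2}.
Ayano \cite{Ay} constructed sigma functions for telescopic curves, and Nakayashiki \cite{N3} determined the first term for arbitrary curves.
Our results are the converse of this expansion theorem for $(n,s)$-curves.

The known characterizations of Jacobians use other kinds of data.
Shiota's theorem \cite{Sh} requires the KP equation at every point.
Hyperelliptic Jacobians are characterized by the vanishing of theta constants \cite{Mu,Po}, and by the dimension of the singular locus of the theta divisor \cite{MP} (see also \cite{HJ}).
The closest analogue of Theorem \ref{schottky} known to us is the characterization of intermediate Jacobians of cubic threefolds, in dimension five, by a triple point of the theta divisor \cite{CF}.

The main new step is to show that the addition formula of the polynomial $S$ already needs $2^g$ terms.
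Condition 2 then leaves no room for a bilinear equation of $S$ to be lost under deformation, and the KP hierarchy passes from $S$ to $f$.
The induction that produces the hierarchy is modelled on Arbarello and De Concini \cite{AD}, and the residue computation in it follows Krichever \cite{Kr}.
Shiota's theorem is not used.

The paper is arranged as follows.
Section 2 collects the facts we need on sigma and tau functions.
Section 3 treats the addition formula of $S$.
In section 4 we derive the KP hierarchy from conditions 1 and 2.
In sections 5 and 6 we prove the two characterizations.
We also show that the first one does not extend to all telescopic curves.

We work over $\C$, and $\N$ denotes $\{0,1,2,\dots\}$.

\section{Sigma functions and tau functions}

Put $H=n\N+s\N$ and $G=\N\setminus H=\{w_1<\dots<w_g\}$, so that $w_1=1$.
Let $\Lambda$ be the affine space with coordinates $\lambda_{ij}$.
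For $\lambda\in\Lambda$ let $C_\lambda$ be the curve (\ref{curve}), completed by one smooth point $\infty$, and let $A_\lambda$ be its affine ring.
We allow $C_\lambda$ to be singular.
These curves form a flat projective family of integral curves with planar singularities, and the dualizing sheaf of $C_\lambda$ is $\cO((2g-2)\infty)$.

We use variables $t=(t_1,t_2,\dots)$ and $u=(u_j)_{j\in G}$, the weight of a variable being its index.
For a series $f\ne0$ we write $\ini(f)$ for its first term and $\ord f$ for the weight of $\ini(f)$.
The unit vectors of $\C^g$ are $\mathbf e_j$ $(j\in G)$.
For $k\in H$ we put $\mathbf e_k=0$, and $\partial_k=0$ on functions of $u$.
A prime denotes $\partial_1$.

Let $\xi(t,z)=\sum_{k\ge1}t_kz^k$ and $e^{\xi(t,z)}=\sum h_k(t)z^k$.
For $0\le k_1<\dots<k_d$ the determinant $\det(h_{k_i-j+1})_{1\le i,j\le d}$ is the Schur function $s_\mu(t)$ of the partition $\mu=(k_d-d+1,\dots,k_1)$.
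The Schur--Weierstrass polynomial is
\[S=\det(h_{w_i-j+1})_{1\le i,j\le g}.\]
Its partition is self-conjugate, and its weight is $N=\sum w_i-g(g-1)/2$.

\begin{lemma}\label{schur}
(i) $\partial S/\partial t_j\ne0$ if and only if $j\in G$.

(ii) Every Schur function $s_\mu$ contains $t_1^{|\mu|}$, has no repeated factor, and is coprime to $s_\mu'$.
\end{lemma}

\begin{proof}
By the Murnaghan--Nakayama rule, $\partial s_\mu/\partial t_j$ is a signed sum of distinct Schur functions, one for each hook of $\mu$ of length $j$.
For $S$ the hook lengths are the positive differences $w-h$ with $w\in G$ and $h\in H$. These make up $G$, which gives (i).

The coefficient of $t_1^{|\mu|}$ is the inverse of the product of the hook lengths.
If $k$ is the largest hook length, then $s_\mu$ has degree one in $t_k$, and the coefficient of $t_k$ is $\pm s_\nu$ for a smaller partition $\nu$.
A repeated factor of $s_\mu$ would therefore be a repeated factor of $s_\nu$, and by induction there is none.
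Since every non-constant factor of $s_\mu$ involves $t_1$, we obtain (ii).
\end{proof}

By (i) we may regard $S$ as a polynomial in $u$.

\begin{example}
For $(n,s)=(2,3)$, $(2,5)$ and $(3,4)$ we have $S=u_1$, $S=u_1^3/3-u_3$ and $S=u_1^5/20-u_1u_2^2+u_5$, respectively.
\end{example}

\begin{definition}
For a polynomial $P$ let $P(D)f\cdot\tilde f=P(\partial_v)f(u+v)\tilde f(u-v)|_{v=0}$ be the Hirota derivative.
We put
\[K_f(u,v)=f(u+v)f(u-v),\qquad E(f)=\{P(D)f\cdot f\},\qquad r(f)=\dim E(f),\]
and call $r(f)$ the rank of $f$.
\end{definition}

The space $E(f)$ is spanned by the Taylor coefficients of $K_f$ with respect to $v$.
Hence $r(f)$ is the least number of products $a(u)b(v)$ with sum $K_f$, and condition 2 says that $r(f)\le2^g$.
The rank is not changed by an invertible linear substitution, or by a factor $e^q$ with $\deg q\le2$.
By Riemann's addition formula, every translate of the theta function of a principally polarized abelian variety of dimension $g$ has rank $2^g$.

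We call a linear substitution \emph{unipotent} if it adds to each variable a combination of variables of higher weight.
Below, $q$ always denotes a polynomial or series of degree at most two with $q(0)=0$.

Put $[z]=(z^{-k}/k)_{k\ge1}$.
For $\tau\in\C[[t]]$ let $W_\tau\subset\C((z^{-1}))$ be the span of the Taylor coefficients, with respect to $t$, of
\[\Psi(t,z)=e^{\xi(t,z)}\tau(t-[z]).\]

\begin{proposition}\label{sato}
(i) {\rm(Takasaki--Takebe \cite[Appendix B]{TT})} A series $\tau\ne0$ is a tau function of the KP hierarchy if and only if it satisfies the differential Fay identity
\[(z-\zeta+D_1)\,\tau(t-[z])\cdot\tau(t-[\zeta])=(z-\zeta)\,\tau(t)\,\tau(t-[z]-[\zeta]).\]

(ii) {\rm(Sato \cite{Sa}; see \cite{SW,N2})} A tau function $\tau$ is determined by $W_\tau$ up to a constant factor.
Every Schur function is a tau function.
If $\ini(\tau)=S$, then the degrees in $z$ of the non-zero elements of $W_\tau$ form the set $H-g$.

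(iii) {\rm(\cite[\S3]{SW}, \cite[Theorem 2.5 and \S\S4, 6]{Ka})} Let $\phi=1+O(z^{-1})$ and $\tilde z=z+O(1)$.
The space $\phi W_\tau$, expanded in $\tilde z$, belongs to a tau function of the form $e^{q(t)}\tau(Tt)$ with $T$ unipotent.
\end{proposition}

\begin{proposition}[Nakayashiki \cite{N1,N2}]\label{nak}
(i) The Taylor coefficients of $\sigma(u;\lambda)$ are polynomials in $\lambda$, and $\ini(\sigma)=S$.

(ii) Embed $A_\lambda$ in $\C((z^{-1}))$ by $x=z^n$ and $y=z^s+O(z^{s-1})$.
Then $z^{-g}A_\lambda=W_{\tau_\lambda}$ for a tau function
\[\tau_\lambda(t)=e^{q(t)}\sigma(Bt;\lambda),\qquad (Bt)_j=t_j+\sum_{k>j}b_{jk}t_k\quad(j\in G).\]
\end{proposition}

The convention of \cite{N2} differs from ours by $t\mapsto-t$, which is harmless because $\sigma$ is even or odd.
Part (i) defines $\sigma$ for singular curves.
Part (ii) is stated in \cite{N2} for non-singular curves, and it holds for all $\lambda$ because the coefficients of $\tau_\lambda$, $q$ and $B$ are polynomials in $\lambda$.
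The inequality $r(f)\le2^g$ is the vanishing of minors of the coefficient matrix of $K_f$, so in the same way
\begin{equation}
r(\sigma(\,\cdot\,;\lambda))\le2^g\qquad\text{for all }\lambda\in\Lambda.\label{easy}
\end{equation}

\section{Addition formula for Schur--Weierstrass polynomials}

In this section we study the space $E(S)$.
If $P$ is homogeneous of weight $k$, then $P(D)S\cdot S$ is homogeneous of weight $2N-k$.
Hence $E(S)$ is graded, and its weights are at most $2N$.

\begin{theorem}\label{rank}
(i) $r(S)=2^g$.

(ii) If $e\in E(S)$ and $S$ divides $e'S'-eS''$, then $e$ is a linear combination of $S^2$ and the $D_1D_jS\cdot S$ $(j\in G)$.
\end{theorem}

For a function $f$ with a simple zero in $u_1$, the residue of $e/f^2$ at that zero is
\begin{equation}
(e'f'-ef'')/(f')^3.\label{res}
\end{equation}
Thus the hypothesis of (ii) means that $e/S^2$ has no residues in $u_1$.

The proof uses compactified Jacobians.
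Let $\pi:\bJ\to\Lambda$ be the relative moduli space of torsion-free sheaves of rank one and Euler characteristic zero on the curves $C_\lambda$.
Let $J\subset\bJ$ be the open set of line bundles.
We identify $J$ with the group scheme $\Pic^0$ by $L\mapsto L((g-1)\infty)$, and $J$ acts on $\bJ$ by tensor product.
Let $\vartheta$ be the canonical section of the inverse determinant of cohomology, and let $\Theta$ be its zero scheme.

\begin{proposition}\label{cj}
(i) {\rm\cite{AIK}} The map $\pi$ is flat and projective. Its fibres are integral local complete intersections of dimension $g$.

(ii) {\rm\cite{So,Es}} $\Theta_\lambda$ is an ample Cartier divisor on $\bJ_\lambda$.

(iii) {\rm\cite[Theorem 1.2]{Ar}} $\dim H^1(\bJ_\lambda,\cO)=g$.

(iv) For $k\ge1$ we have $\dim H^0(\bJ_\lambda,\cO(k\Theta))=k^g$, and the higher cohomology groups vanish.
\end{proposition}

Part (iv) is proved in Appendix A.
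It shows that $\cE=\pi_*\cO(2\Theta)$ is a vector bundle of rank $2^g$ with fibres $H^0(\bJ_\lambda,\cO(2\Theta))$.

We first describe the fibre at $\lambda=0$.
The curve $C_0$ has the normalization $\nu:\mathbb P^1\to C_0$ given by $x=z^n$, $y=z^s$.
The logarithm identifies $J_0=\C[[z]]^\times/\C[[z^n,z^s]]^\times$ with $\C^g$.
The line bundle $L_u$ attached to $u\in\C^g$ consists of the sections $h$ of $\nu_*\cO$ with $e^{\xi(u,z)}h\in\C[[z^n,z^s]]$ at the cusp, where $\xi(u,z)=\sum_{j\in G}u_jz^j$.

\begin{lemma}\label{orbit}
For $F\in\bJ_0$, the pull-back of $\vartheta$ by $u\mapsto F\otimes L_u$ is a polynomial $\tau_F\ne0$ which is coprime to $\tau_F'$.
For $F=\cO((g-1)\infty)$ it is $S$.
\end{lemma}

\begin{proof}
Embed $F$ in the direct image of $\nu^*F/\text{torsion}$.
Since $\chi(F)=0$, we obtain an exact sequence
\[0\to F\to\nu_*\cO((d-1)\infty)\to\C[[z]]/M\to0,\]
where $M$ is a $\C[[z^n,z^s]]$-submodule of codimension $d$.
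Hence the cohomology of $F\otimes L_u$ is computed by the map $h\mapsto e^{\xi(u,z)}h$ from the polynomials of degree less than $d$ to $\C[[z]]/M$.
Its determinant is $\tau_F$.

Replace $\xi(u,z)$ by $\xi(t,z)$.
This does not change the determinant, because for $k\in H$ the factor $\exp(t_kz^k)$ acts unipotently on $\C[[z]]/M$.
Choose a basis $\ell_1,\dots,\ell_d$ of the linear forms on $\C[[z]]/M$ such that $\ell_i$ is the coefficient of $z^{k_i}$ plus a combination of lower coefficients, with $k_1<\dots<k_d$.
Then the part of highest weight of $\tau_F=\det(\ell_i(z^{j-1}e^\xi))$ is the Schur function $s_\mu=\det(h_{k_i-j+1})$.
A non-constant common factor of $\tau_F$ and $\tau_F'$ would give one of $s_\mu$ and $s_\mu'$, contrary to Lemma \ref{schur}.

For $F=\cO((g-1)\infty)$ the form $\ell_i$ is the coefficient of $z^{w_i}$, so $\tau_F=S$.
\end{proof}

\begin{lemma}\label{kernel}
There is a section $\kappa$ of $\cE\otimes\cE$ such that, for every $\lambda$, the restriction of $\kappa(\lambda)$ to $J_\lambda\times J_\lambda$ corresponds to $\vartheta(a+b)\vartheta(a-b)$ under an isomorphism of line bundles.
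\end{lemma}

\begin{proof}
Let $m_\pm:J\times_\Lambda J\to J$ be the maps $(a,b)\mapsto a\pm b$.
On the generic fibre $\Theta$ is symmetric, since $(g-1)\infty$ is a theta characteristic.
So on that fibre $m_+^*\Theta+m_-^*\Theta$ is linearly equivalent to $2p_1^*\Theta+2p_2^*\Theta$.
The map $J\times_\Lambda J\to\Lambda$ is smooth with irreducible fibres.
Hence a prime divisor missing the generic fibre is the inverse image of a hypersurface of $\Lambda$, and is principal.
The linear equivalence therefore holds on all of $J\times_\Lambda J$.

Thus $m_+^*\vartheta\cdot m_-^*\vartheta$ gives a section of $\cO(2\Theta)\boxtimes\cO(2\Theta)$ on $J\times_\Lambda J$.
The complement of this set in $\bJ\times_\Lambda\bJ$ has codimension at least two, because it lies over the singular curves and is nowhere dense in each fibre.
The scheme $\bJ\times_\Lambda\bJ$ is Cohen--Macaulay, so the section extends.
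By the K\"unneth formula it is a section of $\cE\otimes\cE$.
\end{proof}

Suppose that $J_\lambda$ is $\C^g$ or $(\C^\times)^g$, and regard $\vartheta$ as a function on it.
A unit on $J_\lambda\times J_\lambda$ is a product of a function of $a$ and a function of $b$.
Also $J_\lambda$ is dense in the integral scheme $\bJ_\lambda$.
Hence the rank of the tensor $\kappa(\lambda)$ is the least number of terms in the addition formula of $\vartheta$.
In particular
\begin{equation}
r(S)=\operatorname{rank}\kappa(0),\qquad E(S)\subset H^0(\bJ_0,\cO(2\Theta)).\label{incl}
\end{equation}

\begin{proof}[Proof of Theorem \ref{rank} (i)]
The determinant of $\kappa$ is a polynomial on $\Lambda$. We show that it has no zeros.

Let $\Delta\subset\Lambda$ be the set of singular curves.
The condition that $C_\lambda$ be singular at a given point $(x,y)$ can be solved for $\lambda_{00},\lambda_{10},\lambda_{01}$, so $\Delta$ is irreducible.
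By Riemann's addition formula $\det\kappa\ne0$ outside $\Delta$.
The zero set of $\det\kappa$ is empty or a hypersurface, and hence it is empty or equal to $\Delta$.
It therefore suffices to find one singular curve with $\det\kappa\ne0$.

Let $T_k$ be the monic Chebyshev polynomial defined by $T_k(a+a^{-1})=a^k+a^{-k}$.
The curve $T_n(y)=T_s(x)$ is of the form (\ref{curve}).
It is rational, being parametrized by $x=T_n(z)$, $y=T_s(z)$.
Its singular points are nodes, since the critical points of $T_k$ are non-degenerate.
So it is obtained from $\mathbb P^1$ by identifying $g$ pairs of points $\alpha_i,\beta_i\in\C$, all distinct.

For $a\in J_\lambda=(\C^\times)^g$, the sections of the corresponding line bundle of degree $g-1$ are the polynomials $h$ of degree less than $g$ with $h(\alpha_i)=a_ih(\beta_i)$.
Hence
\[\vartheta(a)=\det(\alpha_i^{j-1}-a_i\beta_i^{j-1})=\sum_{I\subset\{1,\dots,g\}}c_Ia^I,\qquad a^I=\prod_{i\in I}a_i,\]
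where each $c_I$ is, up to sign, a non-zero Vandermonde determinant.
The coefficient of $b^I$ in $\vartheta(ab)\vartheta(ab^{-1})$ is
\[a^I\sum_{I'\cap I=\emptyset}c_{I\cup I'}\,c_{I'}\,(a^{I'})^2.\]
These $2^g$ polynomials are non-zero, and their exponents lie in distinct classes modulo $2$.
They are therefore linearly independent, and $\det\kappa\ne0$ for this curve.
By (\ref{incl}) we obtain $r(S)=2^g$.
\end{proof}

The group $\C^g$ acts on $\bJ_0$, so $\partial_j$ is a vector field on $\bJ_0$.
Differentiating a local equation of $\Theta_0$ gives a section $\partial_j\vartheta$ of $\cO_{\Theta_0}(\Theta_0)$.

\begin{lemma}\label{boundary}
The set $Z=\{F\in\Theta_0\setminus J_0\mid\partial_1\vartheta(F)=0\}$ has dimension at most $g-3$.
\end{lemma}

\begin{proof}
The boundary $Y=\bJ_0\setminus J_0$ is stable under $\C^g$ and has dimension at most $g-1$.
The inverse image of $Z$ under the action $\C^g\times Y\to Y$ is isomorphic to $\C^g\times Z$.
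Its fibre over $F\in Y$ under the second projection is $\{\tau_F=\tau_F'=0\}$, which has dimension at most $g-2$ by Lemma \ref{orbit}.
Hence $g+\dim Z\le(g-1)+(g-2)$ if $Z$ is not empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank} (ii)]
As a polynomial in $u_1$, $S$ has constant leading coefficient and simple roots.
Since $e/S^2$ has no residues, we have $e/S^2=(\rho/S)'$, where $\rho$ is a polynomial in $u_1$ with coefficients rational in the other variables.
The expansion of $e/S^2$ at $u_1=\infty$ has polynomial coefficients.
Integrating it term by term and multiplying by $S$, we see that we can take $\rho\in\C[u]$.
Then $e\equiv-\rho S'$ modulo $S$.

On $\Theta_0\cap J_0$ the polynomial $\rho$ defines a section of $\cO_{\Theta_0}(\Theta_0)$.
By (\ref{incl}), $-e/\partial_1\vartheta$ defines one where $\partial_1\vartheta\ne0$.
The two agree on the overlap and give a section on $\Theta_0\setminus Z$.
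Since $\Theta_0$ is Cohen--Macaulay of dimension $g-1$, this section extends to $\Theta_0$ by Lemma \ref{boundary}.

By Proposition \ref{cj} (iii) and (iv), the space $H^0(\cO_{\Theta_0}(\Theta_0))$ embeds in $H^1(\bJ_0,\cO)$ and has dimension at most $g$.
The $\partial_jS$ $(j\in G)$ are non-zero and have distinct weights less than $N$, so they are independent modulo $S$.
Hence the $\partial_j\vartheta$ form a basis, and $\rho=\sum c_j\partial_jS+hS$ with $c_j\in\C$ and $h\in\C[u]$.
This gives
\[e=\tfrac12\sum c_jD_1D_jS\cdot S+h'S^2.\]
Thus $h'S^2\in E(S)$. The weights of $E(S)$ are at most $2N$, so $h'$ is a constant.
\end{proof}

\section{KP hierarchy for series of minimal rank}

In this section $f\in\C[[u]]$ is a series with $\ini(f)=S$.

\begin{theorem}\label{kp}
We have $r(f)\ge2^g$.
If $r(f)=2^g$, then there are vectors
\begin{equation}
U_k\in\mathbf e_k+\sum_{j<k}\C\,\mathbf e_j\qquad(k\ge1)\label{U}
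\end{equation}
and a quadratic form $q(t)$ such that $\tau(t)=e^{q(t)}f(\sum t_kU_k)$ is a tau function of the KP hierarchy.
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{first}
We have $r(f)\ge2^g$. If $r(f)=2^g$, the following hold for $0\ne e\in E(f)$.

(i) $\ini(e)\in E(S)$. In particular $\ord e\le2N$.

(ii) If $(e/f^2)'=0$, then $e\in\C f^2$.

(iii) Let $\ord e\ge2N-m-1$. If $m=2$, or if $f$ divides $e'f'-ef''$, then $e$ is a linear combination of $f^2$ and the $D_1D_jf\cdot f$ with $j\le m$.
\end{lemma}

\begin{proof}
If $P$ is homogeneous and $P(D)S\cdot S\ne0$, then this polynomial is the first term of $P(D)f\cdot f$.
So the span of the first terms of $E(f)$ contains $E(S)$.
This span has dimension $r(f)$ when $r(f)$ is finite.
Theorem \ref{rank} (i) now gives the inequality and (i).

Put $e_0=\ini(e)$.
In case (ii) we have $e'f=2ef'$, and hence $(e_0/S^2)'=0$.
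Since $S^2$ has degree $2N$ in $u_1$ and $e_0$ has weight at most $2N$, we get $e_0=cS^2$ with $c\in\C$.
Then $e-cf^2=0$ by (i).

For $j\in G$ the polynomial $D_1D_jS\cdot S=2S^2(\partial_jS/S)'$ is non-zero, because $\partial_jS\ne0$ has lower degree in $u_1$ than $S$.
Its weight is $2N-j-1$.
We claim that in case (iii) $e_0$ is a constant multiple of $S^2$ or of one of these polynomials with $j\le m$.
For $m=2$ this follows from (i), since the only monomials of even degree and weight at most $3$ are $1$, $D_1^2$ and $D_1D_2$.
If $f$ divides $e'f'-ef''$, then $S$ divides $e_0'S'-e_0S''$, and the claim follows from Theorem \ref{rank} (ii).

Subtract from $e$ the corresponding multiple of $f^2$ or $D_1D_jf\cdot f$.
These series satisfy the divisibility condition, so the hypothesis is preserved and the order increases.
By (i) the process ends with zero.
\end{proof}

For the rest of the section we assume $r(f)=2^g$.
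Given vectors (\ref{U}) and constants $c_k$, we put
\[\gamma(z)=\sum_{k\ge1}\frac{U_k}{k}z^{-k},\qquad c(z)=\sum_{k\ge2}c_kz^{-k},\qquad f_z=f(u-\gamma(z)),\]
\[\cL_z=\partial_2-\partial_1^2-2z\partial_1+c(z)-V,\qquad V=2(\log f)''.\]

\begin{lemma}\label{linear}
The $U_k$ and $c_k$ can be chosen so that $\cL_z(f_z/f)=0$.
\end{lemma}

\begin{proof}
We have
\[\Phi:=f^2\cL_z(f_z/f)=(D_2-D_1^2-2zD_1+c(z))f_z\cdot f.\]
Replacing $u$ by $u+\gamma(z)/2$ does not change the first non-zero coefficient of $\Phi$ in $z^{-1}$, and it turns $\Phi$ into
\[\Bigl[(\partial_{v_2}-\partial_{v_1}^2-2z\partial_{v_1}+c(z))K_f\Bigr]_{v=-\gamma(z)/2}=:\sum_m\Phi_mz^{-m}.\]
Since $K_f$ is even in $v$, we read off the following facts.
\begin{enumerate}
\item[(a)] If $U_1=\mathbf e_1$ and $U_2=\mathbf e_2$, then $\Phi_m=0$ for $m\le1$.
\item[(b)] $\Phi_m\in E(f)$ depends only on $U_1,\dots,U_{m+1}$ and $c_2,\dots,c_m$. For $m\ge2$, $U_{m+1}$ and $c_m$ enter only through the terms
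\[\frac{1}{m+1}D_1D_{U_{m+1}}f\cdot f+c_mf^2.\]
\item[(c)] $\Phi_m=P_m(D)f\cdot f$, where $P_m$ has weight at most $m+2$. Its part of weight $m+2$ is the polynomial obtained for $U_k=\mathbf e_k$ and $c=0$.
\end{enumerate}
The polynomial $S$ is a tau function which does not depend on $t_k$ for $k\in H$.
So it satisfies $\Phi=0$ with $U_k=\mathbf e_k$ and $c=0$; this is the first linear equation for its wave function.
By (c), therefore, $\Phi_m=0$ or $\ord\Phi_m\ge2N-m-1$.

Suppose that $m\ge2$ and $\Phi_k=0$ for $k<m$, and put $e=\Phi_m$.
We shall show that $f$ divides $e'f'-ef''$ when $m\ge3$.
Then, by Lemma \ref{first} (iii) and (b), we can make $\Phi_m$ vanish by changing $c_m$ and adding to $U_{m+1}$ a combination of the $\mathbf e_j$ with $j\le m$.
The lemma follows by induction.

Let $m\ge3$ and let $p$ be an irreducible factor of $f$.
By Lemma \ref{schur}, $f$ has no repeated factor and $f(u_1,0,\dots,0)\ne0$.
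Hence $p$ does not divide $f'$, by the Weierstrass preparation theorem.
Taylor's formula in $u_1$ identifies the completed local ring of $\C[[u]]$ at $(p)$ with $\Bbbk[[X]]$, where $\Bbbk$ is the residue field and $\partial_1=\partial/\partial X$.
Since $\partial_2$ commutes with $\partial_1$, it preserves $\Bbbk$, and $b:=-\partial_2X$ lies in $\Bbbk$.
We denote $\partial_2$ by a dot and expand
\begin{align*}
V&=-2X^{-2}+V_0+V_1X+\cdots,\\
f_z/f&=\alpha X^{-1}+\beta+\delta X+\cdots,\\
\Phi/f^2&=\rho_2X^{-2}+\rho_1X^{-1}+\rho_0+\cdots.
\end{align*}
Here $\alpha=-z^{-1}+O(z^{-2})$. Applying $\cL_z$ we find
\begin{align*}
\rho_2&=(b+2z)\alpha+2\beta,\\
\rho_1&=\dot\alpha+2\delta+(c-V_0)\alpha,\\
\rho_0&=\dot\beta-(b+2z)\delta+(c-V_0)\beta-V_1\alpha,
\end{align*}
and therefore
\begin{equation}
\dot\rho_2+(c-V_0)\rho_2-(b+2z)\rho_1-2\rho_0=(\dot b+2V_1)\,\alpha.\label{cm}
\end{equation}
All $\rho_i$ are $O(z^{-m})$, so the left side is $O(z^{-2})$.
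The coefficient of $z^{-1}$ in (\ref{cm}) thus gives $\dot b+2V_1=0$.
The coefficient of $z^{1-m}$ then shows that $\rho_1=O(z^{-m-1})$, that is, $e/f^2$ has no residue at $X=0$.
By (\ref{res}), $p$ divides $e'f'-ef''$.
\end{proof}

We fix such a choice and put $f_{z\zeta}=f(u-\gamma(z)-\gamma(\zeta))$ and
\[R=\frac{(z-\zeta+D_1)f_z\cdot f_\zeta}{(z-\zeta)\,f\,f_{z\zeta}}=\sum_{k,l\ge0}R_{kl}z^{-k}\zeta^{-l}.\]
This is a power series in $z^{-1}$ and $\zeta^{-1}$, because $D_1f_z\cdot f_\zeta$ is divisible by $z^{-1}-\zeta^{-1}$.
It is symmetric in $z$ and $\zeta$, and its coefficients lie in the quotient field of $\C[[u]]$.

\begin{lemma}\label{fay}
We have $R=1+O(z^{-2})$, and all $R_{kl}$ are constants.
\end{lemma}

\begin{proof}
Put $\varphi_z=f_z/f$. Then $R=\varphi^{(1)}/\varphi^{(2)}$ with
\[\varphi^{(1)}=\varphi_z+\frac{\varphi_z'-\varphi_z\varphi_\zeta'/\varphi_\zeta}{z-\zeta},\qquad\varphi^{(2)}=\frac{f_{z\zeta}}{f_\zeta}.\]
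Both series are $1-z^{-1}f_\zeta'/f_\zeta+O(z^{-2})$, which proves the first assertion.

Let $\widetilde\cL_z$ be the operator $\cL_z$ with $V$ replaced by $2(\log f_\zeta)''=V+2(\log\varphi_\zeta)''$.
It annihilates $\varphi^{(1)}$, because $(z-\zeta)\varphi^{(1)}$ is the Darboux transform of $\varphi_z$ by $\varphi_\zeta$.
It annihilates $\varphi^{(2)}$ by Lemma \ref{linear}, translated by $\gamma(\zeta)$.
Hence
\begin{equation}
2zR'=\partial_2R-R''-2R'(\log\varphi^{(2)})'.\label{rec}
\end{equation}
Suppose that some $R_{kl}$ is not constant, and take the least such $(k,l)$ in the lexicographic order.
The coefficient of $z^{1-k}$ in (\ref{rec}) gives $R_{kl}'=0$.

Now replace $u$ by $u+(\gamma(z)+\gamma(\zeta))/2$.
By minimality this does not change $R_{ij}$ for $i\le k$ and $j\le l$.
The new series $R$ satisfies
\[R\cdot K_f\Bigl(u,\frac{\gamma(z)+\gamma(\zeta)}2\Bigr)=\Bigl[K_f+\frac{\partial_{v_1}K_f}{z-\zeta}\Bigr]_{v=(\gamma(\zeta)-\gamma(z))/2}.\]
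All coefficients of the right side, and of the second factor on the left, belong to $E(f)$.
Comparing the coefficients of $z^{-k}\zeta^{-l}$ we obtain $R_{kl}f^2\in E(f)$.
By Lemma \ref{first} (ii), $R_{kl}$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kp}]
The inequality is part of Lemma \ref{first}.
By Lemma \ref{fay} and symmetry we can write
\[\log R=\sum_{i,j\ge2}q_{ij}\frac{z^{-i}\zeta^{-j}}{ij},\qquad q_{ij}=q_{ji}\in\C.\]
The form $q(t)=\frac12\sum q_{ij}t_it_j$ does not involve $t_1$, and
\[q(t-[z])+q(t-[\zeta])-q(t)-q(t-[z]-[\zeta])=-\log R.\]
The shift $t\mapsto t-[z]$ sends $u=\sum t_kU_k$ to $u-\gamma(z)$.
Hence the definition of $R$ becomes the differential Fay identity for $\tau$, and Proposition \ref{sato} (i) applies.
\end{proof}

\section{Characterization of sigma functions}

We can now determine all series that satisfy conditions 1 and 2.

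\begin{theorem}\label{main}
Let $f\in\C[[u]]$ have first term $S$. Then $r(f)\ge2^g$.
Equality holds if and only if
\[f(u)=e^{q(u)}\sigma(Tu;\lambda)\]
for some $\lambda\in\Lambda$, a unipotent substitution $T$, and a polynomial $q$ of degree at most two with $q(0)=0$.
\end{theorem}

\begin{proof}
The inequality is in Theorem \ref{kp}.
Together with (\ref{easy}) it shows that every series of the stated form has rank $2^g$.

Conversely let $r(f)=2^g$, and let $\tau$ be as in Theorem \ref{kp}.
By (\ref{U}) we have $\ini(\tau)=S$, so the degrees of $W=W_\tau$ form the set $H-g$.

Let $k=n$ or $k=s$.
Since $\mathbf e_k=0$, (\ref{U}) gives $U_k=\sum_{j\in G,\,j<k}b_jU_j$ with $b_j\in\C$.
Put $\mathcal D=\partial/\partial t_k-\sum b_j\,\partial/\partial t_j$.
Then $\mathcal D\tau=\ell(t)\tau$, where $\ell=\mathcal Dq$ is a linear form. Hence
\[(\mathcal D-\ell(t))\Psi=a_k(z)\Psi,\qquad a_k(z)=z^k-\sum b_jz^j-\ell([z]).\]
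Comparing Taylor coefficients in $t$ we get $a_kW\subset W$.

Put $x=a_n$, $y=a_s$ and $A=\C[x,y]\subset\C((z^{-1}))$.
Take $\phi\in W$ of the form $z^{-g}+O(z^{-g-1})$.
Since $\phi A\subset W$, the degrees of the non-zero elements of $A$ lie in $H$.
The monomials $x^iy^j$ with $0\le j<n$ realize each element of $H$ exactly once.
They are therefore a basis of $A$, and $W=\phi A$.
The element $y^n-x^s$ has degree less than $ns$.
Writing it in this basis we obtain an equation (\ref{curve}), so $A=A_\lambda$ for some $\lambda$.

Put $\tilde z=x^{1/n}=z+O(1)$.
Then $\tilde z^{-g}A_\lambda=(\tilde z^{-g}/\phi)W$, and $\tilde z^{-g}/\phi=1+O(z^{-1})$.
By Proposition \ref{sato} (ii), (iii) and Proposition \ref{nak} (ii), there is an identity
\[f\Bigl(\sum t_kU_k\Bigr)=c\,e^{\tilde q(t)}\sigma(\widetilde Bt;\lambda),\qquad(\widetilde Bt)_j=t_j+\sum_{k>j}\tilde b_{jk}t_k,\]
with $\deg\tilde q\le2$ and $\tilde q(0)=0$.
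The first terms give $c=1$.
Set $t_k=0$ for $k\in H$.
Then $t\mapsto\sum t_kU_k$ and $t\mapsto\widetilde Bt$ become unipotent substitutions of $\C^g$, and we obtain the theorem.
\end{proof}

\section{Characterization of Jacobians}

Let $(\mathcal A,\Theta_{\mathcal A})$ be a principally polarized complex abelian variety of dimension $g=(n-1)(s-1)/2$.
Let $\theta$ be a theta function on its universal covering space whose divisor is the inverse image of $\Theta_{\mathcal A}$.
We do not assume that $\mathcal A$ is indecomposable.

\begin{theorem}\label{schottky}
The following are equivalent.

(i) $(\mathcal A,\Theta_{\mathcal A})$ is the Jacobian of a non-singular $(n,s)$-curve.

(ii) There are a point $p$, linear coordinates $(u_j)_{j\in G}$ and a constant $c\ne0$ such that
\[\theta(p+u)=c\,S(u)+(\text{terms of weight greater than }N).\]

Every point $p$ as in (ii) corresponds to the class $(g-1)\infty$ on such a curve.
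\end{theorem}

Condition (ii) involves only the derivatives of $\theta$ of order at most $N$ at the single point $p$.

\begin{proof}
Proposition \ref{nak} (i) shows that (i) implies (ii).

Assume (ii).
The series $\theta(p+u)/c$ has rank $2^g$, so it equals $e^{q(u)}\sigma(Tu;\lambda)$ by Theorem \ref{main}.
Identify $\C^g$ with $H^1(C_\lambda,\cO)$ by means of the basis $z^j$ $(j\in G)$, where $z=x^{1/n}$.
By \cite[\S\S3, 6, 8]{SW}, the restriction of $\tau_\lambda$ to the variables $t_j$ $(j\in G)$ is an entire function.
Its zero set $\mathcal Z$ is the inverse image of $\Theta_\lambda$ under the exponential map $\C^g\to J_\lambda$.
By Proposition \ref{nak} (ii), after a linear change of coordinates, $\mathcal Z$ is also the zero set of $\theta(p+\cdot)$.

Suppose that $C_\lambda$ is singular.
Then $J_\lambda$ contains an algebraic subgroup isomorphic to $\C$ or $\C^\times$.
Let $\C v$ be its Lie algebra, where $v$ is chosen so that the kernel of the exponential map on $\C v$ lies in $\sqrt{-1}\,\mathbb Rv$.
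A coset of this subgroup either lies in the algebraic set $\Theta_\lambda$ or meets it in finitely many points.
So for every $u$ the set
\[\mathcal Z_u=\{\zeta\in\C\mid u+\zeta v\in\mathcal Z\}\]
is either all of $\C$ or has bounded real parts.

The divisor $\Theta_{\mathcal A}$ is ample, so it is not invariant under $\C v$.
Hence there is $u\in\mathcal Z$ with $\mathcal Z_u\ne\C$.
Since $\mathcal A$ is compact, there are real numbers $r_k\to\infty$ such that $r_kv$ is congruent, modulo the period lattice of $\mathcal A$, to a vector $\varepsilon_k\to0$.
By Hurwitz's theorem on zeros, $\theta(p+u+\varepsilon_k+\zeta v)$ has a zero $\zeta_k\to0$ for large $k$.
Then $r_k+\zeta_k\in\mathcal Z_u$, a contradiction.

Thus $C_\lambda$ is non-singular.
A theta divisor of a principal polarization is reduced, and no non-zero translation preserves it.
So the period lattices of $\mathcal A$ and of $J_\lambda$ are both equal to the group of translations preserving $\mathcal Z$.
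We obtain an isomorphism $\mathcal A\simeq J_\lambda$ which carries $\Theta_{\mathcal A}$ to $\Theta_\lambda$ and $p$ to $(g-1)\infty$.
\end{proof}

\begin{example}
Let $(n,s)=(2,2g+1)$.
Then $S$ is the Schur function of $(g,g-1,\dots,1)$, that is, the Adler--Moser polynomial in $u_1,u_3,\dots,u_{2g-1}$.
Theorem \ref{schottky} says that a principally polarized abelian variety is a hyperelliptic Jacobian if and only if this polynomial is the first term of its theta function at some point.
\end{example}

\begin{remark}
Conditions 1 and 2 make sense for the telescopic curves of \cite{Ay}, with the Schur polynomial of their gap sequence in place of $S$.
In that generality they do not characterize the sigma functions.
Appendix B gives counterexamples for semigroups with four generators, where the Schur polynomial has rank much smaller than $2^g$.
These examples are not theta functions of abelian varieties, and we do not know whether Theorem \ref{schottky} holds for all telescopic curves.
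\end{remark}

\vspace{4ex}
\noindent{\Large\bf Appendix}
\appendix

\section{Proof of Proposition \ref{cj} (iv)}

Place $C_\lambda$ in a flat projective family of integral curves over a smooth variety $\mathcal B$, which is versal at $C_\lambda$ and has non-singular general fibre.
After an \'etale base change we may assume that the smooth locus has a section.
Let $\pi:\bJ\to\mathcal B$ be the compactified Jacobian of this family.
After shrinking $\mathcal B$, the total space $\bJ$ is smooth \cite[Corollary B.2]{FGS} and $\Theta$ is $\pi$-ample.

The open set $J$ is a torsor under a smooth group scheme over $\mathcal B$, so its canonical bundle is pulled back from $\mathcal B$.
The same holds for $\bJ$, because $\bJ\setminus J$ has codimension at least two.
The relative Kodaira vanishing theorem \cite[Theorem 1-2-3]{KMM} gives $R^i\pi_*\cO(k\Theta)=0$ for $i,k>0$.
By cohomology and base change, the higher cohomology of $\cO(k\Theta)$ vanishes on every fibre.
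Hence $\dim H^0$ equals the Euler characteristic, which is $k^g$ as on a non-singular fibre. \hfill$\square$

\section{Telescopic curves with four generators}

Let $p_1,\dots,p_4>1$ be pairwise coprime, and put $P=p_1p_2p_3p_4$ and $a_i=P/p_i$.
The sequence $(a_1,\dots,a_4)$ is telescopic, and its three defining equations all have degree $P$.
Let $H$ be the semigroup it generates, and define $g$, $S$ and $N$ from the gaps of $H$ as in section 2.

\begin{proposition}
If all $p_i$ are large, then $f=(1+u_1)S$ has first term $S$ and rank at most $2^g$.
It is not of the form $e^{q(u)}\sigma(Tu)$ for the sigma function of any $(a_1,\dots,a_4)$-curve.
\end{proposition}

\begin{proof}
By \cite[Proposition 2.3]{Ay} we have
\[(1-X)\sum_{h\in H}X^h=\frac{(1-X)(1-X^P)^3}{\prod_i(1-X^{a_i})}.\]
For $X=e^{-\epsilon}$ the logarithm of the left side is $-g\epsilon+N\epsilon^2+O(\epsilon^3)$.
Comparing with the right side we get
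\[2g=1+3P-\sum a_i,\qquad 24N=1+3P^2-\sum a_i^2<3P^2.\]

Every monomial of $K_S$ has weight at most $N$ either in $u$ or in $v$.
For every $\epsilon>0$ the number of monomials in $u$ of weight at most $N$ is at most
\[e^{N\epsilon}\prod_{k\ge1}(1-e^{-k\epsilon})^{-1}\le e^{N\epsilon+\pi^2/(6\epsilon)}.\]
Hence $r(S)\le2e^{\pi\sqrt{2N/3}}\le2e^{0.91P}$.
Since $r(1+u_1)=2$, we obtain $r(f)\le4e^{0.91P}$.
On the other hand $g/P\to3/2$ as the $p_i$ grow, and $\frac32\log2>1.03$.
So $r(f)\le2^g$ when all $p_i$ are large.

The sigma functions of these curves and the polynomial $S$ are even or odd.
If $f=e^{q(u)}\sigma(Tu)$, then $f(-u)/f(u)$ is, up to sign, the exponential of a linear form.
But this quotient is $\pm(1-u_1)/(1+u_1)$.
\end{proof}

\end{document}
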